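# The optimal constant in the orthogonalization of POVMs is 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(a_i)$ be a POVM in a von Neumann algebra with a normal state $\varphi$, and suppose that $\varphi(\sum a_i^2)>1-\varepsilon$. De la Salle proved that the algebra contains a projective measurement $(p_i)$ with $\sum\varphi((a_i-p_i)^2)<9\varepsilon$, and that the best constant lies between 1 and 9. We prove that the best constant is exactly 3. In matrix algebras we obtain an operator inequality, using a random rounding that does not depend on the state.

## 1. Introduction

A *POVM* in a von Neumann algebra $\mathcal M$ is a finite family $(a_1,\dots,a_n)$ of positive elements with sum $1$. It is a *PVM* if all the $a_i$ are projections. Throughout, we write
$$\Delta=1-\sum_i a_i^2=\sum_i a_i(1-a_i)\ge 0 .$$

**Previous results.** Kempe and Vidick [KV] and Ji, Natarajan, Vidick, Wright and Yuen [JNVWY] showed in finite dimension that an almost projective POVM is close to a PVM. The error in [JNVWY] is $O(\varepsilon^{1/4})$. De la Salle [dlS, Theorem 1.2] obtained $9\varepsilon$ in every von Neumann algebra, and showed that the constant cannot be smaller than 1. His theorem is used, for example, in [CVY] and [L]. It is extended to approximate POVMs in tracial algebras in [MSSV]. To my knowledge, 1 and 9 are the best previously known bounds on the constant.

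**New results.** We close this gap.

**Theorem A.** *Let $(a_i)$ be a POVM in a von Neumann algebra $\mathcal M$, and let $\varphi$ be a normal state. Then*
$$\inf_{(p_i)\text{ PVM in }\mathcal M}\ \sum_i\varphi\big((a_i-p_i)^2\big)\le 3\,\varphi(\Delta).$$
*In particular, if $\varphi(\sum a_i^2)>1-\varepsilon$, some PVM in $\mathcal M$ satisfies $\sum\varphi((a_i-p_i)^2)<3\varepsilon$.*

*The constant 3 is optimal, even for arbitrarily small $\varepsilon$. It is already optimal for traces on matrix algebras, and for the trace on any given $\mathrm{II}_1$ factor.*

**Theorem B.** *For every POVM $(a_i)$ in $M_d(\mathbb C)$ there is a random PVM $(p_i)$ in $M_d(\mathbb C)$ such that, as operators,*
$$\mathbb E\sum_i(a_i-p_i)^2\le 3\Delta .$$

We also improve from 10 to 4 the constant in de la Salle's theorem on almost commuting PVMs (Corollary C).

**Method.** As in [JNVWY, dlS], we select about $d$ eigenvectors of the $a_i$ and make them orthogonal. Instead of orthogonalizing by a polar decomposition, we use a random unitary with explicit second moments (Section 2). We select the eigenvectors by Sampford's sampling scheme [S] (Section 4). When $d+1$ eigenvalues carry almost all of the trace, we use instead a construction in codimension one (Section 3). Section 5 treats general algebras and Section 6 proves optimality.

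**Conventions.** Inner products are linear in the first variable, $\operatorname{Re}x=(x+x^*)/2$, and $\operatorname{tr}$ is the unnormalized matrix trace. All random variables take finitely many values. A random PVM with mean $\bar p_i=\mathbb Ep_i$ satisfies
$$\mathbb E\sum_i(a_i-p_i)^2=2-\Delta-2\operatorname{Re}\sum_i\bar p_ia_i .\tag{1}$$
The inequality of Theorem B is therefore equivalent to
$$\operatorname{Re}\sum_i\bar p_ia_i\ge 1-2\Delta .\tag{2}$$

## 2. Replacing a contraction by a random unitary

For a contraction $X\in M_d(\mathbb C)$ that is not unitary, define
$$\Phi_X(y)=X^*yX+\frac{\operatorname{tr}\big(y(1-XX^*)\big)}{\operatorname{tr}(1-X^*X)}\,(1-X^*X).$$
For unitary $X$, put $\Phi_X(y)=X^*yX$. Since $\operatorname{tr}(1-XX^*)=\operatorname{tr}(1-X^*X)$, the fraction is bounded by $\|y\|$. Hence $X\mapsto\Phi_X$ is continuous on the closed unit ball.

**Lemma 1.** *There is a random unitary $U$ such that $\mathbb E\,U^*yU=\Phi_X(y)$ for all $y$.*

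*Proof.* Let $L$ be a real linear functional on the space of linear maps of $M_d(\mathbb C)$, and let $\delta>0$. We show that
$$\Psi(X)=L(\Phi_X)+\delta\operatorname{tr}X^*X$$
attains its maximum over the unit ball only at unitaries. Letting $\delta\to0$ then gives $L(\Phi_X)\le\max_{U\text{ unitary}}L(\Phi_U)$. The lemma follows by separation, since the convex hull of the $\Phi_U$ is compact.

Suppose that the maximum is attained at a non-unitary $X$. For unitaries $V,W$ we have $\Phi_{VXW}(y)=W^*\Phi_X(V^*yV)W$. After changing $L$, we may therefore assume that $X=\operatorname{diag}(c_k)$ with $0\le c_k\le1$. Put $R=1-X^2=\operatorname{diag}(r_k)$ and $r=\operatorname{tr}R>0$.

For $k<l$, choose real $\alpha,\beta$ with $\alpha^2+\beta^2=1$ and $\alpha c_k=\beta c_l$. Let $\mathcal E$ be the family consisting of:

- the matrices $\sqrt{r_kr_l/2}\,(\omega\alpha e_{kl}-\bar\omega\beta e_{lk})$, for $k<l$ and $\omega\in\{1,\mathrm i\}$;
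- their adjoints;
- the matrices $\mathrm i\,r_ke_{kk}$.

The cross terms in $E^*yE$ are proportional to $\omega^2$ or $\bar\omega^2$, and they cancel when we sum over $\omega$. Therefore
$$\sum_{E\in\mathcal E}E^*yE=\operatorname{tr}(yR)R,\qquad \sum_{E\in\mathcal E}E^*E=\sum_{E\in\mathcal E}EE^*=rR.\tag{3}$$

Fix $E\in\mathcal E$. It is supported on the indices with $c_k<1$, so $X_t=X+tE$ is a non-unitary contraction for small real $t$. With $A=XE+E^*X$ and $B=EX+XE^*$, we have
$$1-X_t^*X_t=R-tA-t^2E^*E,\qquad 1-X_tX_t^*=R-tB-t^2EE^*.$$
By construction $A=0$ or $B=0$, and hence $\operatorname{tr}A=\operatorname{tr}B=0$. The coefficient of $t^2$ in $\Phi_{X_t}(y)$ is thus
$$E^*yE-\frac{\operatorname{tr}(yEE^*)}rR-\frac{\operatorname{tr}(yR)}rE^*E+\frac{\operatorname{tr}(yR)\operatorname{tr}(E^*E)}{r^2}R .$$
By (3), these coefficients sum to zero over $\mathcal E$. The coefficients of $t^2$ in $\Psi(X+tE)$ therefore sum to $\delta r^2>0$. This contradicts maximality. ∎

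The lemma applies equally to a contraction $X:H\to K$ between spaces of the same finite dimension. If $(e_i)$ is a mean of PVMs on $K$, then
$$\Phi_X(e_i)=X^*e_iX+\theta_i(1-X^*X)\tag{4}$$
is a mean of PVMs on $H$. Here $\theta$ is the probability vector proportional to $\operatorname{tr}(e_i(1-XX^*))$, or any probability vector if $X$ is unitary. A related simulation of nearly projective POVMs by mixtures of PVMs is the dimension-deficient Naimark theorem of Kotowski and Oszmaniec [KO].

## 3. Removing one dimension

**Lemma 2.** *Let $(e_i)$ be a PVM on a finite-dimensional Hilbert space, let $z$ be a unit vector, and let $Q$ be the projection onto $z^\perp$. There is a random PVM $(e_i')$ on $z^\perp$ such that, for all $x,y_1,\dots,y_n\in z^\perp$,*
$$\mathbb E\sum_i\|e_i'x-y_i\|^2\le3\sum_i|\langle e_ix,z\rangle|^2+\frac53\sum_i\|Qe_ix-y_i\|^2 .$$

*Proof.* The span of the vectors $e_iz$ reduces every $e_i$. On its orthogonal complement we take $e_i'=e_i$. On the span we take $e_i'=0$ whenever $e_iz=0$. These parts satisfy the inequality trivially. We may therefore assume that the space is $\mathbb C^n$, that the $e_i$ are the coordinate projections, and that all $z_i>0$.

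Put $\mu_i=z_i^2$ and $t_i=\mu_i/(1+\mu_i)$. Then $t_i=\mu_i(1-t_i)$ and $\mu_i/2\le t_i\le\mu_i$.

*Construction.* Choose $k$ with probability $\mu_k$, and let $\omega=1/(z_k\pm\mathrm i)$ with a uniformly random sign. For $x\perp z$, set
$$Ux=(x_i-\omega z_ix_k)_{i\ne k}.$$
We have $\|x-\omega x_kz\|^2=\|x\|^2+|\omega x_k|^2$ and $|1-\omega z_k|=|\omega|$. So $U$ is a unitary from $z^\perp$ onto the range of $1-e_k$. Define $e_i'=U^*e_iU$.

Fix $x\perp z$ and write
$$\zeta_i=z_ix_i,\quad b=\sum t_i\zeta_i,\quad \bar t=\sum t_i\mu_i,\quad B_s=\sum t_i^s|\zeta_i|^2\quad(s=0,1,2).$$
Given $k$, we have $\mu_k\mathbb E\omega=t_kz_k$ and $\mu_k|\omega|^2=t_k$. For $y\perp z$, we expand $\mathbb E\langle e_i'x,y\rangle$, adding and subtracting the missing term $k=i$:
$$\mathbb E\langle e_i'x,y\rangle=(1-t_i)x_i\bar y_i-z_ib\,\bar y_i-\zeta_i\sum_kt_kz_k\bar y_k+\mu_i\sum_kt_kx_k\bar y_k .$$
Thus $\mathbb Ee_i'x=Qe_ix+Qh_i$, where
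$$h_i(k)=t_kz_i(z_ix_k-z_kx_i)-\delta_{ik}(t_ix_i+z_ib),\qquad\langle h_i,z\rangle=-(t_i+\bar t)\zeta_i .$$

*The mean square error.* Using $\sum\zeta_i=0$ and $\sum t_i|x_i|^2=B_0-B_1$, we get
$$\sum_i\langle h_i,Qe_ix\rangle=\sum_ih_i(i)\bar x_i-\sum_i\langle h_i,z\rangle\bar\zeta_i=-B_0+\sigma,\qquad\sigma:=2B_1+\bar tB_0 .$$
Since $\sum\|Qe_ix\|^2=\|x\|^2-B_0$, it follows that
$$\mathbb E\sum_i\|e_i'x-Qe_ix\|^2=3B_0-2\sigma.\tag{5}$$

*The bias.* We have $\sum t_i^2|x_i|^2=B_1-B_2$, so
$$\sum_i|h_i(i)|^2=B_1-B_2+3|b|^2 .$$
The other entries give
$$\sum_{i\ne k}|h_i(k)|^2=(B_1-B_2)\sum\mu_i^2+B_0\sum t_i^2\mu_i-2\operatorname{Re}\Big[\Big(\sum t_k^2\zeta_k\Big)\overline{\Big(\sum\mu_i\zeta_i\Big)}\Big].$$
Now $\sum\mu_i^2\le2\bar t$ and $\sum t_i^2\le\bar t$. So the first term is at most $2\bar tB_1$. By Cauchy–Schwarz, the last term has modulus at most $2\sqrt{\bar tB_2}\sqrt{2\bar tB_0}\le2B_2+\bar t^2B_0$. Subtracting
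$$\sum_i|\langle h_i,z\rangle|^2=B_2+2\bar tB_1+\bar t^2B_0,$$
we obtain
$$\sum_i\|Qh_i\|^2\le B_1+3|b|^2+B_0\sum t_i^2\mu_i .$$
Cauchy–Schwarz also gives $|b|^2\le B_1$ and $|b|^2\le B_0\sum t_i^2$. Hence $3|b|^2\le\frac53B_1+\frac43B_0\sum t_i^2$. Since $\sum t_i^2(1+\mu_i)=\bar t$, we conclude that
$$\sum_i\|Qh_i\|^2\le\tfrac83B_1+\tfrac43\bar tB_0=\tfrac43\sigma.\tag{6}$$

*Conclusion.* Let $\nu_i=Qe_ix-y_i$. By (5),
$$\mathbb E\sum_i\|e_i'x-y_i\|^2=3B_0-2\sigma+2\operatorname{Re}\sum_i\langle Qh_i,\nu_i\rangle+\sum_i\|\nu_i\|^2 .$$
Now apply $2\operatorname{Re}\langle Qh_i,\nu_i\rangle\le\frac32\|Qh_i\|^2+\frac23\|\nu_i\|^2$ and (6). ∎

## 4. Proof of Theorem B

### 4.1 Coordinates

Let $H=\mathbb C^d$. If $a_iv=v$, then $a_jv=0$ for $j\ne i$, so the POVM is already projective on the reducing subspace $\mathbb Cv$. After splitting off such subspaces, we may assume that $d\geq 1$ and that no $a_i$ has eigenvalue 1.

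Write $a_i=\sum_{k\in I_i}f_k$ with $f_k=v_kv_k^*$, where the $v_k$, $k\in I_i$, are nonzero and orthogonal. Put
$$I=\bigsqcup_iI_i,\qquad\lambda_k=\|v_k\|^2\in(0,1),\qquad\gamma_k=1-\lambda_k .$$
For a family of numbers indexed by $I$ we write $\lambda(S)=\sum_{k\in S}\lambda_k$, and so on. Since $\lambda(I)=d$, we have $|I|\ge d+1$.

Identify $H$ with a subspace of $\mathbb C^I$ through the isometry $\xi\mapsto(v_k^*\xi)_k$. Let $\Pi$ be the projection onto $H$, and $e_i$ the projection onto $\mathbb C^{I_i}$. Then $a_i=\Pi e_i|_H$ and $e_i\Pi e_i=\operatorname{diag}(\lambda_k)_{k\in I_i}$.

For $\xi\in H$, put $w_k=|\xi_k|^2$ and $\chi_i=a_i\xi$. Then $\|\chi_i\|^2=\sum_{k\in I_i}\lambda_kw_k$, and
$$\chi_i(k)=\lambda_k\xi_k\ \ (k\in I_i),\qquad\sum_{k\notin I_i}|\chi_i(k)|^2=\sum_{k\in I_i}\lambda_k\gamma_kw_k,\qquad\langle\Delta\xi,\xi\rangle=\sum_k\gamma_kw_k.\tag{7}$$

Let $J$ index $d+1$ largest numbers $\lambda_k$, and let $T=I\setminus J$. We distinguish two cases according to the size of $\lambda(T)$. In both cases the random PVM does not depend on $\xi$.

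### 4.2 The case $\lambda(T)<1/3$

Subscripts $J$ and $T$ denote restriction of coordinates. Choose a unit vector $z\in\mathbb C^J$ orthogonal to $H$. The map $X\xi=\xi_J$ is a contraction from $H$ to the $d$-dimensional space $\mathbb C^J\ominus z$.

Apply Lemma 2 on $\mathbb C^J$ to get $(e_i')$, and apply Lemma 1 to $X$ to get an independent random unitary $U$. Put $p_i=U^*e_i'U$. Expanding the squares and using (4), we find a probability vector $\theta$ with
$$\mathbb E\sum_i\|p_i\xi-\chi_i\|^2=\mathbb E\sum_i\|e_i'\xi_J-\chi_{i,J}\|^2+\sum_j\theta_j\sum_i\|\delta_{ij}\xi_T-\chi_{i,T}\|^2 .$$

Let $u_i=(1-\Pi)e_i\xi=e_i\xi-\chi_i$ and $\nu_i=Qe_i\xi_J-\chi_{i,J}$, with $Q$ as in Lemma 2. Then
$$\sum_{k\in I_i}\gamma_kw_k=\|u_i\|^2=|\langle e_i\xi_J,z\rangle|^2+\|\nu_i\|^2+\|u_{i,T}\|^2.\tag{8}$$
By Lemma 2, (7) and (8), it suffices to prove that for every $j$,
$$\sum_i\|\delta_{ij}\xi_T-\chi_{i,T}\|^2\le\sum_i\Big(\tfrac43\|\nu_i\|^2+3\|u_{i,T}\|^2\Big).\tag{9}$$

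Since $z\perp H$,
$$|\langle e_i\xi_J,z\rangle|^2\le\|(1-\Pi)e_i\xi_J\|^2=\sum_{k\in J\cap I_i}\gamma_kw_k.$$
Thus (8) gives $\|\nu_i\|^2+\|u_{i,T}\|^2\ge\sum_{k\in T\cap I_i}\gamma_kw_k$. Using this for $i\ne j$, we see that the right side of (9) is at least
$$3\|u_{j,T}\|^2+\tfrac53\sum_{i\ne j}\|u_{i,T}\|^2+\tfrac43\sum_{k\in T\setminus I_j}\gamma_kw_k.\tag{10}$$

We compare (10) with the left side of (9), one coordinate $k\in T$ at a time. If $k\in I_j$, then $\delta_{ij}\xi_k-\chi_i(k)=u_i(k)$ for all $i$, and the comparison is immediate. If $k\in I_m$ with $m\ne j$, the terms on the left are:

- $|u_i(k)|^2$, for $i\notin\{j,m\}$;
- $|\xi_k+u_j(k)|^2\le\frac32w_k+3|u_j(k)|^2$, for $i=j$;
- $\lambda_k^2w_k$, for $i=m$.

Since $|u_m(k)|^2=\gamma_k^2w_k$, it remains to check that
$$\tfrac32+\lambda_k^2\le\tfrac53\gamma_k^2+\tfrac43\gamma_k .$$
As $\lambda_k<1/3$, the left side is at most $87/54$ and the right side is at least $88/54$. This proves (9).

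### 4.3 The case $\lambda(T)\ge1/3$

In this case $|I|\ge d+2$.

**Sampling identities.** Let $\mathbf S\subset I$ contain each $k$ independently with probability $\lambda_k$. For $A\subset I$ and $0\le j\le|I\setminus A|$, define
$$P_j^A=\mathbb P(|\mathbf S\setminus A|=j),$$
$$g_j^A=\mathbb E\big[\gamma(\mathbf S\setminus A)\,\big|\,|\mathbf S\setminus A|=j\big],\qquad\ell_j^A=\mathbb E\big[\lambda(I\setminus(A\cup\mathbf S))\,\big|\,|\mathbf S\setminus A|=j\big].$$
We omit set braces in superscripts. Directly from the definitions,
$$g_j^A-\ell_j^A=j-d+\lambda(A),\qquad P_{j+1}^Ag_{j+1}^A=\sum_{l\notin A}\lambda_l\gamma_lP_j^{A\cup l}=P_j^A\ell_j^A.\tag{11}$$

Each sequence $(P_j^A)_j$ is log-concave, being a convolution of Bernoulli laws. For $l\notin A$, the conditional odds of $l\in\mathbf S$ given $|\mathbf S\setminus A|=j$ are $\lambda_lP_{j-1}^{A\cup l}/(\gamma_lP_j^{A\cup l})$, which is nondecreasing in $j$. Therefore $g_j^A$ is nondecreasing in $j$, and $\ell_j^A$ is nonincreasing.

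Put $Z=P_d^\emptyset g_d^\emptyset=P_d^\emptyset\ell_d^\emptyset$. Conditioning on whether $k\in\mathbf S$ and using (11) gives
$$Z=\gamma_kP_d^kg_d^k+\lambda_kP_{d-1}^k(g_{d-1}^k+\gamma_k)=P_d^kg_d^k .$$
Set $\theta_{kk}=0$ and, for $l\ne k$, define
$$\alpha_l=\frac{\lambda_l\gamma_lP_d^l}Z,\qquad\theta_{kl}=\frac{\lambda_l\gamma_lP_{d-1}^{kl}}Z,\qquad\rho_{kl}=\frac{P_d^{kl}}{P_{d-1}^{kl}} .$$
By (11), $\alpha=(\alpha_l)_{l\in I}$ and each $\theta_k=(\theta_{kl})_{l\in I}$ are probability vectors. Moreover,
$$\alpha_l=\theta_{kl}(\lambda_k+\gamma_k\rho_{kl})\qquad(l\ne k).\tag{12}$$

**Lemma 3.** *For every $k\in I$ and $O\subset I\setminus\{k\}$,*
$$\sum_{l\in O}\Big(\lambda_k(\theta_{kl}-\alpha_l)+\gamma_k\frac{\theta_{kl}^2}{4\alpha_l}\Big)\le\gamma_k .$$

*Proof.* In this proof write $\lambda=\lambda_k$ and $\gamma=\gamma_k$. By (12), the claim is that
$$\sum_{l\in O}\theta_{kl}\,\psi(\rho_{kl})\le1,\qquad\text{where }\psi(\rho)=\lambda(1-\rho)+\frac1{4(\lambda+\gamma\rho)} .$$
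Note that $\ell_d^k\ge1/3$. Indeed, it is an average of sums of $|T|$ of the numbers $\lambda_l$, and $T$ indexes the smallest ones.

*Suppose that $\lambda\ge1/3$.* By (11),
$$\sum_{l\ne k}\theta_{kl}\rho_{kl}=\frac{\ell_d^k}{g_d^k}=\frac{\ell_d^k}{\ell_d^k+\lambda}\ge\frac14 .$$
Also $\ell_{d-1}^{kl}\le g_{d-1}^{kl}+\gamma\le g_d^{kl}+\gamma$ and $g_d^{kl}\ge\lambda$. Hence
$$\rho_{kl}=\ell_{d-1}^{kl}/g_d^{kl}\le1+\gamma/\lambda=1/\lambda .$$
For $\lambda\in[1/3,1]$ we have $\frac1{4\lambda}\le1-\frac{3\lambda}4$, so
$$\psi(\rho_{kl})\le1+\lambda\big(\tfrac14-\rho_{kl}\big).$$
The right side is nonnegative, because $\rho_{kl}\le1/\lambda$. We may therefore bound its weighted sum over $O$ by its weighted sum over all $l\ne k$, which is at most 1.

*Suppose that $\lambda<1/3$.* Log-concavity gives
$$P_{d+1}^k=\lambda_lP_d^{kl}+\gamma_lP_{d+1}^{kl}\le\rho_{kl}\big(\lambda_lP_{d-1}^{kl}+\gamma_lP_d^{kl}\big)=\rho_{kl}P_d^k.$$
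By (11) and the monotonicity of $\ell_j^k$,
$$\rho_{kl}\ge\frac{P_{d+1}^k}{P_d^k}=\frac{\ell_d^k}{\ell_{d+1}^k+1+\lambda}\ge\frac{\ell_d^k}{\ell_d^k+1+\lambda}\ge\frac1{4+3\lambda}=:\rho_0 .$$
Since $\psi$ is decreasing, it suffices to show that $\psi(\rho_0)\le1$. This is equivalent to $(\lambda+\gamma\rho_0)(\gamma+\lambda\rho_0)\ge1/4$. The product equals
$$\rho_0+\lambda\gamma(1-\rho_0)^2\ge\Big(\frac14-\frac{3\lambda}{16}\Big)+\lambda\cdot\frac23\cdot\frac9{16}\ge\frac14 .\qquad∎$$

**The rounding.** For $S\subset I$ with $|S|=d$, apply (4) to the restriction map $H\to\mathbb C^S$. This shows that the POVM with elements
$$\sum_{k\in S\cap I_i}f_k+\frac{\gamma(S\cap I_i)}{\gamma(S)}\sum_{k\notin S}f_k$$
is a mean of PVMs. Choose $S$ with probability $\gamma(S)\mathbb P(\mathbf S=S)/Z$. This is Sampford's distribution [S]. Under it,
$$\mathbb E\big[1_{\{k\notin S,\ l\in S\}}\,\gamma_l/\gamma(S)\big]=\gamma_k\theta_{kl}.$$
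Summing over $l$ gives $\mathbb P(k\notin S)=\gamma_k$. We thus obtain a random PVM with mean
$$\bar p_i=\sum_{k\in I_i}\lambda_kf_k+\sum_{k\in I}\gamma_k\theta_k(I_i)f_k .$$

To verify (2), we compute
$$\operatorname{Re}\sum_i\langle\bar p_i\xi,\chi_i\rangle=\sum_k\lambda_k^2w_k+\sum_i\sum_k\gamma_k\theta_k(I_i)\operatorname{Re}\big(\xi_k\overline{\chi_i(k)}\big).\tag{13}$$
For $l\in I_i$ and $k\notin I_i$, use
$$\gamma_k\theta_{kl}\operatorname{Re}\big(\xi_k\overline{\chi_i(k)}\big)\ge-\frac{\gamma_k^2\theta_{kl}^2}{4\alpha_l}w_k-\alpha_l|\chi_i(k)|^2 .$$
By (7), the quantity (13) is then at least $\sum_kC_kw_k$, where for $k\in I_i$,
$$C_k=\lambda_k^2+\gamma_k\lambda_k\big(\theta_k(I_i)-\alpha(I_i)\big)-\gamma_k^2\sum_{l\notin I_i}\frac{\theta_{kl}^2}{4\alpha_l}.$$
Both $\theta_k$ and $\alpha$ have total mass 1. So Lemma 3 with $O=I\setminus I_i$ gives $C_k\ge\lambda_k^2-\gamma_k^2=1-2\gamma_k$. By (7), this proves (2), and Theorem B follows. ∎

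## 5. The upper bound in general von Neumann algebras

Let $\mathcal C\subset\mathcal M^n$ be the weak\* closed convex hull of the PVMs. By (1), the upper bound in Theorem A holds as soon as some $\bar p\in\mathcal C$ satisfies (2). We first find such a $\bar p$ when $\mathcal M$ is a factor with separable predual. Matrix algebras are covered by Theorem B.

### 5.1 Infinite factors

We show that $(a_i)\in\mathcal C$, by a variant of the type III argument in [dlS].

Choose isometries $s_i\in\mathcal M$ with $\sum s_is_i^*=1$. Then $v=\sum s_ia_i^{1/2}$ is an isometry, and $v^*s_is_i^*v=a_i$. Since $\mathcal M\cong\mathcal M\bar\otimes B(\ell^2)$, there are projections $q_m\uparrow1$ with $1-q_m\sim1$. We have $1-vq_mv^*\ge v(1-q_m)v^*\sim1$, so $vq_m$ extends to a unitary $u_m\in\mathcal M$.

Then $u_m\to v$ strongly, and the PVMs $(u_m^*s_is_i^*u_m)_i$ converge weak\* to $(a_i)$. The choice $\bar p_i=a_i$ satisfies (2).

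### 5.2 Factors of type $\mathrm{II}_1$

Let $\tau$ denote the normalized trace.

**Step 1.** *For every PVM $(e_i)$ and every contraction $x\in\mathcal M$, there is a probability vector $\theta$ such that $\big(x^*e_ix+\theta_i(1-x^*x)\big)_i\in\mathcal C$.*

Write $x=u|x|$ with $u$ unitary and conjugate the PVM by $u$. This reduces the claim to $x=c\ge0$. The set of contractions for which the claim holds is $\|\cdot\|_2$-closed, because the set of probability vectors is compact. We may therefore assume that $c$ has finite spectrum in $[0,1)$, with spectral projections of rational trace.

For arbitrarily large $N$, we can then write $\mathcal M=M_N(\mathbb C)\otimes\mathcal M_0$, where $\mathcal M_0$ is a $\mathrm{II}_1$ factor and $c=\operatorname{diag}(c_k)\otimes1$. Put
$$\pi_k=\frac{1-c_k^2}{\sum_l(1-c_l^2)}=O(1/N).$$
Let $U$ be given by Lemma 1 for $\operatorname{diag}(c_k)$.

Dixmier's averaging theorem [KR, §8.3] says that finitely many elements of a finite factor can be simultaneously averaged, by unitary conjugations, to within any given norm distance of their traces. So there are random unitaries $v_k\in\mathcal M_0$, independent of each other and of $U$, with
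$$\big\|\mathbb E\,v_k^*(e_i)_{kk}v_k-\tau((e_i)_{kk})\big\|\le1/N\quad\text{for all }i,k.$$
Put $v=\operatorname{diag}(v_k)$ and $W=v(U\otimes1)v^*$. Since $v$ commutes with $c$,
$$\mathbb E\,W^*e_iW=ce_ic+(1-c^2)\operatorname{diag}_l\Big(\sum_k\pi_k\,\mathbb E\,v_lv_k^*(e_i)_{kk}v_kv_l^*\Big).$$
For $k\ne l$, the inner expectation is within $1/N$ of $\tau((e_i)_{kk})$. The term $k=l$ has weight $O(1/N)$. So the right side is within $O(1/N)$ of $ce_ic+\theta_i(1-c^2)$, where $\theta_i=\tau(e_i(1-c^2))/\tau(1-c^2)$. Letting $N\to\infty$ proves Step 1.

**Step 2.** *There is a probability vector $\theta$ such that $(a_i^2+\theta_i\Delta)_i\in\mathcal C$.*

Each $a_i$ is a weak\* limit of projections $q_i$ with $\tau(q_i)=\tau(a_i)$. We recall the standard Lyapunov argument (compare [AA]). Fix finitely many self-adjoint normal functionals, including $\tau$. Take an extreme point $q$ of the weak\* compact set of positive contractions that agree with $a_i$ on these functionals. If $q$ were not a projection, then $f=1_{[\delta,1-\delta]}(q)$ would be nonzero for some $\delta>0$. The infinite-dimensional algebra $f\mathcal Mf$ would contain a nonzero self-adjoint $h$ with $\|h\|\le\delta$ that is annihilated by the functionals. The points $q\pm h$ would contradict extremality.

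For such projections, $\sum\tau(q_i)=1$. So there are a PVM $(e_i)$ and partial isometries $w_i$ with $w_i^*w_i=q_i$ and $w_iw_i^*=e_i$. The element $x=\sum w_ia_i^{1/2}$ satisfies
$$x^*e_ix=a_i^{1/2}q_ia_i^{1/2}\le a_i,$$
so it is a contraction. Apply Step 1, and let $q_i\to a_i$ along a subnet on which $\theta$ converges. This proves Step 2.

**Step 3.** *The family $\bar p_i=a_i^2+\theta_i\Delta$ satisfies (2).*

We have $\sum a_i^3-(1-2\Delta)=\sum a_i(1-a_i)^2$. For each $j$, expanding and using $\sum_{i\ne j}a_i=1-a_j$ gives
$$\sum_ia_i(1-a_i)^2+\operatorname{Re}(\Delta a_j)=\sum_{i\ne j}\big(1-a_i+\tfrac12a_j\big)a_i\big(1-a_i+\tfrac12a_j\big)+a_j(1-a_j)\big(1-\tfrac14a_j\big).$$
The right side is positive. Averaging over $j$ with weights $\theta_j$ gives (2).

### 5.3 Reduction to factors

For general $\mathcal M$, we may assume that $\mathcal M$ is generated by the $a_i$. Its image in the GNS representation of $\varphi$ is isomorphic to a direct summand of $\mathcal M$, so PVMs in the image lift to $\mathcal M$. We may thus assume that $\mathcal M$ acts on a separable Hilbert space and that $\varphi=\langle\,\cdot\,\xi,\xi\rangle$.

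Take the central decomposition $\mathcal M=\int^\oplus\mathcal M_\omega$ into factors [KR, Chapter 14], and fix $\delta>0$. By the factor case, for almost every $\omega$ there is a PVM $(p_{i,\omega})$ in $\mathcal M_\omega$ with
$$\sum_i\|(a_{i,\omega}-p_{i,\omega})\xi_\omega\|^2\le3\langle\Delta_\omega\xi_\omega,\xi_\omega\rangle+\delta\|\xi_\omega\|^2 .$$
On each set where the fibre dimension is constant, these conditions are Borel in $(\omega,p)$. Indeed, membership in $\mathcal M_\omega$ amounts to commutation with countably many Borel fields generating $\mathcal M_\omega'$.

By the measurable selection theorem, a Borel subset of a product of standard spaces with nonempty sections has a measurable selection. So the $p_{i,\omega}$ can be chosen measurably. Integrating gives a PVM in $\mathcal M$ with error at most $3\varphi(\Delta)+\delta$. This proves the upper bound in Theorem A. ∎

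## 6. Optimality

We use the POVM of a regular simplex. Let $\mathcal N$ be $\mathbb C$ or a $\mathrm{II}_1$ factor, and let $n=d+1$. Equip $M_n(\mathcal N)$ with the trace $\operatorname{Tr}=\operatorname{tr}\otimes\tau$, and let $e_i$ be its diagonal matrix units. Put
$$z=n^{-1/2}(1,\dots,1),\qquad\Pi=(1-zz^*)\otimes1,\qquad\mathcal M=\Pi M_n(\mathcal N)\Pi\cong M_d(\mathcal N).$$
Every $\mathrm{II}_1$ factor has this form, for every $d$. Take $\varphi=\operatorname{Tr}/d$ and $a_i=\Pi e_i\Pi$. Then $a_i^2=\frac dna_i$, so $\varphi(\Delta)=1/n$.

Let $(p_i)$ be any PVM in $\mathcal M$, and define $s\ge0$ by $\sum\operatorname{Tr}(a_ip_i)=d-s$. By (1),
$$\sum_i\varphi\big((a_i-p_i)^2\big)=\frac{2s}d-\frac1n\ge(2s-1)\,\varphi(\Delta).\tag{14}$$

Put $x=\sum e_ip_i$ and $y=(xx^*)^{1/2}=(\sum e_ip_ie_i)^{1/2}$. Then $y$ is a block-diagonal contraction, and $\operatorname{Tr}y^2=\operatorname{Tr}x=d-s$. Since $x=x\Pi$, the support of $y$ has trace at most $d$. Hence
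$$\operatorname{Tr}y\le\tfrac12(d+\operatorname{Tr}y^2)=d-s/2.$$
By polar decomposition,
$$d-s=\operatorname{Tr}(\Pi x)\le\|\Pi y\|_1\le\operatorname{Tr}(\Pi y\Pi)+\|\Pi(1-y)(1-\Pi)\|_1 .$$
Since $y$ is block-diagonal, the first term on the right is $\frac dn\operatorname{Tr}y$. Since $\operatorname{Tr}(1-\Pi)=1$, the second is at most
$$\|(1-y)(1-\Pi)\|_2=\Big(\frac{\operatorname{Tr}\big((1-y)^2\big)}n\Big)^{1/2}\le\Big(\frac{\operatorname{Tr}(1-y^2)}n\Big)^{1/2}=\Big(\frac{1+s}n\Big)^{1/2}.$$
Combining these estimates gives
$$1-\frac1n\le\frac s2\Big(1+\frac1n\Big)+\sqrt{\frac{1+s}n}.$$
Thus $s\ge2-O(n^{-1/2})$, uniformly over all PVMs. By (14), every PVM has error at least $(3-O(n^{-1/2}))\,\varphi(\Delta)$, while $\varphi(\Delta)=1/n\to0$. This completes the proof of Theorem A. ∎

## 7. Almost commuting measurements

Write $\|x\|_\varphi^2=\varphi(x^*x)$.

**Corollary C.** *Let $(p_i)$ and $(q_j)$ be PVMs in $\mathcal M$, and let $\varphi$ be a normal state with $\sum_{i,j}\|p_iq_j-q_jp_i\|_\varphi^2<\varepsilon$. Then there is a PVM $(p_i')$ in $\mathcal M$, commuting with every $q_j$, such that $\sum_i\|p_i-p_i'\|_\varphi^2<4\varepsilon$.*

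*Proof.* We follow the deduction in [dlS]. Put $a_i=\sum_jq_jp_iq_j$ and $A=\sum_i\|p_i-a_i\|_\varphi^2$. Expanding the squares gives
$$\sum_{i,j}\|p_iq_j-q_jp_i\|_\varphi^2=A+\varphi(\Delta).$$
Theorem A, applied in $\mathcal M\cap\{q_j\}'$, gives a PVM $(p_i')$ with $\sum\|a_i-p_i'\|_\varphi^2<3(\varepsilon-A)$. By the triangle and Cauchy–Schwarz inequalities,
$$\sum_i\|p_i-p_i'\|_\varphi^2<\big(\sqrt A+\sqrt{3(\varepsilon-A)}\big)^2\le4\varepsilon.\qquad∎$$

We do not claim that the constant 4 is optimal.
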